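\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bg}{\bar g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{Dihedral Rigidity for Polyhedral Initial Data Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the spacetime form of Gromov's dihedral rigidity conjecture for every convex polytope in every dimension, with no spin assumption and no matching angle hypothesis. Suppose that a smooth polyhedral initial data set maps with non-zero degree to a convex polytope, satisfies the dominant energy condition, has weakly untrapped faces, and has dihedral angles at most those of the polytope. Then it is a spacelike graph in Minkowski space spanning the boundary of a convex Euclidean polytope. All such graphs occur. This extends theorems of Tsang and of B\"ar, Brendle, Chow and Hanke, and confirms a conjecture of Tsang. We reduce the problem to the Riemannian results of Wang and Xie, using a Jang equation with a capillary term and a thin prism of one higher dimension.
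\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\geq2$ and $P\subset\R^n$ is a compact convex polytope with non-empty interior. In \cite{Gr}, Gromov suggested detecting lower bounds on scalar curvature by comparing Riemannian polyhedra with flat ones.

\begin{conj}[Dihedral rigidity]
Let $g$ be a metric on $P$ with $R_g\geq0$ and with mean curvature $H\geq0$ on the faces. If no dihedral angle of $g$ exceeds the Euclidean one, then $(P,g)$ is a Euclidean polytope.
\end{conj}

Li (\cite{Li0},\cite{Li1}) treated several classes of polytopes with minimal surfaces. Proofs by Dirac operators were given by Wang, Xie and Yu \cite{WXY}, by Brendle \cite{Br} for matching angles, by Brendle and Wang \cite{BW1} for acute angles, and by Bi \cite{Bi}, whose smoothing needs neither restriction. In the following recent version the domain is any polyhedral manifold \emph{over} $P$, that is, one with a polyhedral map of non-zero degree to $P$ (see Section \ref{prelim}). It need not be spin.

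\begin{thm}[Wang--Xie, \cite{WX} Theorem 1.3]\label{WXrigid}
Let $(M^n,g)$ be a connected Riemannian polyhedral manifold over $P$. Suppose that $R_g\geq0$, that $H\geq0$ on each face, and that each dihedral angle is at most the corresponding angle of $P$. Then $(M,g)$ is a convex Euclidean polytope, and its dihedral angles equal the corresponding angles of $P$.
\end{thm}

For an initial data set $(M,g,k)$, the role of $R_g\geq0$ is played by the dominant energy condition $\mu\geq|J|$. The first comparison theorem in this setting concerns the cube.

\begin{thm}[Tsang, \cite{Ts} Theorem 1.3]\label{tsang}
Let $(M^3,g,k)$ be of cube type, with $\mu\geq|J|$, with $H\geq|\pi(\cdot,\nu)|$ on the faces, and with dihedral angles at most $\pi/2$. Then $(M,g,k)$ embeds in Minkowski space, and $\p M$ is isometric to the boundary of a rectangular box.
\end{thm}

Tsang conjectured (\cite{Ts} Conjecture 5.1) that the analogous hypotheses force $\mu=|J|$ in every dimension, for every initial data set with a map of degree one onto a prism. For general polytopes, the closest result known to us is the following.

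\begin{thm}[B\"ar--Brendle--Chow--Hanke, \cite{BBCH} Theorem II]\label{bbch}
Let $(g,k)$ be initial data on $P$ with $\mu\geq|J|$ and with $H\geq|\tr_Fk|$ on each face $F$. Assume that wherever two faces meet, in any codimension, the angle between their normals equals the Euclidean one. Then $(P,g,k)$ immerses in Minkowski space with totally geodesic faces.
\end{thm}

Also by spinors, Chai and Wan \cite{CW} studied polyhedra under a different, tilted, boundary condition, and Chow \cite{Ch} proved sharp rigidity for spin initial data sets with smooth boundary.

Our main result replaces the matching angles in Theorem \ref{bbch} by Gromov's inequality, allows arbitrary topology without a spin structure, and identifies all the data that occur.

\begin{thm}\label{main}
Let $(M^n,g,k)$ be a smooth connected polyhedral initial data set over $P$ such that
\begin{enumerate}
\item $\mu\geq|J|$ on $M$,
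\item $H\geq|\tr_Fk|$ on each face $F$,
\item each dihedral angle of $M$ is at most the corresponding angle of $P$.
\end{enumerate}
Then there are a convex polytope $P'\subset\R^n$ and a function $u\in C^\infty(P')$, with $|Du|<1$ and $u|_{\p P'}=0$, such that $(M,g)$ is isometric to the graph of $u$ in $\R^{n,1}$ and $k$ is its second fundamental form. Corresponding dihedral angles of $M$, $P'$ and $P$ agree.

Conversely, every such graph satisfies (1)--(3) with equality, with $P=P'$.
\end{thm}

In particular, none of the three inequalities can be strict at any point. Section \ref{sharp} shows that (2) cannot be relaxed to $H\geq c|\tr_Fk|$ for any constant $c<1$, nor to a one-sided inequality. Under the stronger boundary condition of \cite{Ts} we obtain the following.

\begin{cor}\label{bdec}
Replace (2) in Theorem \ref{main} by $H\geq|\pi(\cdot,\nu)|$. Then the data that occur are exactly the graphs above for which also $Du=0$ on $\p P'$. In particular $\mu=|J|=0$, so Conjecture 5.1 of \cite{Ts} holds for smooth data and polyhedral maps.
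\end{cor}

The proof uses two Riemannian statements from the preprint \cite{WX}, quoted here as Theorems \ref{WXrigid} and \ref{WXspec}. As in \cite{BBCH} and \cite{WX} our data are smooth, whereas \cite{Ts} allows $C^{2,\alpha}$ metrics.

The argument runs as follows. Let $G$ be the Jang operator \eqref{jang}, let $K=\tr_gk$, and let $r$ be the distance to the union $\mE$ of the edges. Call $\Theta:\R\to\R$ a \emph{profile} if it is smooth, odd and surjective with $\Theta'>0$. We start from a Dirichlet problem.

\begin{lma}\label{pde}
Let $(M,g,k)$ be a polyhedral initial data set over $P$ with $H>|\tr_Fk|$ on each face, and let $\Theta$ be a profile. Then there is $u\in C^{0,1}(M)\cap C^\infty(M\setminus\mE)$ such that
\begin{enumerate}
\item $G(u)=\Theta(u)$ in $\mathring M$ and $u=0$ on $\p M$,
\item $|\Theta(u)|\leq\max_M|K|$,
\item $|\nabla^ju|\leq Cr^{1+\alpha-j}$ for $j=0,1,2$ and some $C>0$, $\alpha\in(0,1)$.
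\end{enumerate}
\end{lma}

By the identity of Schoen and Yau \cite{SY}, the metric $g+du^2$ has almost non-negative scalar curvature, in a spectral sense, wherever $\Theta(u)$ is small. If $\Theta$ tends to zero, then $u$ may blow up along marginally trapped hypersurfaces, and these can be singular in high dimensions. Following an idea of Brendle and Wang \cite{BW2}, we keep the capillary term and shield the region where $|u|$ is large, in the spirit of \cite{LUY}. We derive the shielding inequality from the compact Riemannian result, by comparing a thin prism of dimension $n+1$ with a Euclidean prism whose top is slightly tilted (Lemma \ref{shield}). For rigidity, we show that the resulting integral inequality rules out blow-up and yields a solution of $\nabla^2u=\sqrt{1+|\nabla u|^2}\,k$ that vanishes on $\p M$ (Lemma \ref{hess}). The reduction uses neither spinors nor regularity theory for trapped hypersurfaces.

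Section \ref{prelim} fixes definitions. The integral inequalities are derived in Section \ref{integral}, and Theorem \ref{main} and Corollary \ref{bdec} are proved in Section \ref{rigidity}. Appendix \ref{app} contains the estimates for the Jang equation and the proof of Lemma \ref{pde}.

\section{Preliminaries}\label{prelim}

\begin{defn}[\cite{WX} Definitions 2.1, 2.2]
A polyhedral manifold is a topological $n$-manifold with boundary $M$, lying in a smooth $n$-manifold $M^\dagger$, whose boundary is a union of closed connected faces. Each face is, inductively, a polyhedral manifold in a smooth hypersurface, and two faces meet along common boundary faces. Faces of codimension two are called edges. Two faces sharing an edge are transverse at every point of it.

We always take $M$ compact and oriented, with dihedral angles less than $\pi$. A tensor on $M$ is smooth if it extends smoothly to $M^\dagger$.
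\end{defn}

By \cite{WX} Lemma 2.3 and a partition of unity, each face $F_i$ has a smooth defining function $y_i\geq0$ on $M$ which vanishes exactly on $F_i$. Near a boundary point, $M$ is given by the inequalities $y_i\geq0$ of the faces through that point, and some vector $v$ has $dy_i(v)>0$ for all of these faces. So $M$ is a Lipschitz domain whose boundary is smooth away from the union $\mE$ of the edges. We write $\nu$ for the outward unit normal of a face $F$ and $H=\dv_F\nu$.

\begin{defn}[\cite{WX} Definition 2.4]
A polyhedral map is a continuous map $f:(M,\p M)\to(P,\p P)$ together with a facet $P_F$ of $P$ for each face $F$, such that
\begin{enumerate}
\item each face $E$ of codimension $j\geq1$ is mapped into a face of $P$ of codimension $j$ which lies in $P_F$ for all $F\supset E$,
\item if $F$ and $F'$ share an edge, then so do $P_F$ and $P_{F'}$.
\end{enumerate}
We say that $M$ is over $P$ if it carries a polyhedral map of non-zero degree.
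\end{defn}

If $M$ is over $P$, then $\mE\neq\emptyset$, since otherwise each component of $\p M$ would map into one facet. Let $N_F$ be the outward unit normal of $P_F$. The comparison of dihedral angles in Theorem \ref{main} is the \emph{angle condition}
\begin{equation}\label{angle}
g(\nu_F,\nu_{F'})\leq\la N_F,N_{F'}\ra\quad\text{along each edge shared by $F$ and $F'$.}
\end{equation}

\begin{defn}
A polyhedral initial data set is a polyhedral manifold with a smooth metric $g$ and a smooth symmetric $2$-tensor $k$. We set
\[
K=\tr_gk,\qquad \pi=k-Kg,\qquad \mu=\tfrac12(R_g+K^2-|k|^2),\qquad J=\dv\pi .
\]
\end{defn}

Since $\pi(\nu,\nu)=-\tr_Fk$, the condition $H\geq|\pi(\cdot,\nu)|$ implies $H\geq|\tr_Fk|$. Our second Riemannian input has no curvature hypothesis.

\begin{thm}[\cite{WX} Proposition 4.1]\label{WXspec}
Let $(M^m,g)$, $m\geq3$, be a connected Riemannian polyhedral manifold over a convex polytope in $\R^m$, satisfying \eqref{angle}. Then some non-zero $\Phi\in H^1(M)$ satisfies
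\[
\int_M\Big(\frac{2(m-1)}{m-2}|d\Phi|^2+\frac12R_g\Phi^2\Big)+\int_{\p M}H\Phi^2\leq0 .
\]
\end{thm}

In \cite{WX} this is stated as non-positivity of the infimum of the Rayleigh quotient. The infimum is attained, because $H^1(M)$ maps compactly to $L^2(M)$ and to $L^2(\p M)$. We also need two elementary facts about a Riemannian polyhedral manifold.

\begin{lma}\label{outward}
There is a smooth function $\varphi_0$ on $M$ with $\p_\nu\varphi_0>0$ on every face.
\end{lma}

\begin{proof}
Let $\zeta$ be smooth, with $\zeta'<0$ on $[0,1)$ and $\zeta=0$ on $[1,\infty)$. Let $d$ be the distance of a smooth extension of $g$, and for small $\eps$ put
\[
\varphi_0(x)=-\eps^{1-n}\int_M\zeta\big(d(x,z)^2/\eps^2\big)\,dV(z).
\]
For $x\in F_i$ we have $\p_\nu\varphi_0(x)=2\eps^{-1-n}\int_M|\zeta'|\,\la\exp_x^{-1}z,-\nu\ra\,dV(z)$. Since $y_i(z)\geq0=y_i(x)$, the inner product is at least $-C\eps^2$. The common inward direction provides a ball of radius $c\eps$ in $M\cap B_{\eps/2}(x)$ on which it is at least $c\eps$. Hence $\p_\nu\varphi_0\geq c'-C'\eps>0$.
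\end{proof}

\begin{lma}\label{thin}
Smooth functions vanishing near $\mE$ are dense in $H^1(M)$. For $\alpha\in(0,1)$ and $\eps\to0$,
\[
\int_{\{r<\eps\}}r^{2\alpha-2}\psi^2\leq o(1)\,\|\psi\|^2_{H^1(M)}\quad\text{uniformly in }\psi\in H^1(M).
\]
\end{lma}

\begin{proof}
Functions in $H^1(M)$ extend boundedly to a neighbourhood of $M$, and $\mE$ lies in finitely many submanifolds of codimension two. Logarithmic cut-offs give the density. On a $2$-disc normal to one of these submanifolds, $|z|^{2\alpha-2}$ lies in $L^q$ for some $q>1$, and $H^1$ embeds in $L^{2q/(q-1)}$. Apply H\"older's inequality on each disc and integrate along the submanifold.
\end{proof}

\subsection{The Jang graph}
To a function $u$ we associate
\begin{gather*}
\bg=g+du^2,\qquad W=\sqrt{1+|\nabla u|^2},\qquad w=\nabla u/W,\\
A=\nabla^2u/W,\qquad p=A-k,\qquad X=p(w,\cdot).
\end{gather*}
Thus $\bg$ and $A$ are the metric and second fundamental form of the graph of $u$ in the Riemannian product $M\times\R$. A bar marks quantities computed with $\bg$. The Jang operator is
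\begin{equation}\label{jang}
G(u)=\tr_{\bg}p=\dv w-K+k(w,w).
\end{equation}
Direct computation gives $\bg^{ij}=g^{ij}-w^iw^j$, $d\bar V=W\,dV$, $|du|_{\bg}=|w|<1$, and
\begin{equation}\label{basic}
\begin{gathered}
\bar\nabla-\nabla=A\otimes w,\qquad \nabla_iw^j=\bg^{jm}A_{im},\\
d\log W=X+k(w,\cdot),\qquad \bar\Delta u=W^{-1}\dv w .
\end{gathered}
\end{equation}
A covariant $j$-tensor $\xi$ satisfies $|\xi|_{\bg}\leq|\xi|_g\leq W^j|\xi|_{\bg}$.

\section{Integral Formulae}\label{integral}

\subsection{Pointwise identities}
The next two formulae go back to Schoen and Yau \cite{SY} and to Yau \cite{Y}. We derive them because we need the terms containing $G$.

\begin{prop}\label{SY}
Let $u$ be smooth and $G=G(u)$. Then
\begin{equation}\label{sy}
\tfrac12\bar R+\overline{\dv}X-|X|_{\bg}^2=\mu-J(w)+\tfrac12|p|_{\bg}^2+w(G)+KG+\tfrac12G^2 .
\end{equation}
On a face $F$ where $u=0$, with $c=g(w,\nu)\in(-1,1)$,
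\begin{equation}\label{bdry}
\bar H=H/W,\qquad \bar H-X(\bar\nu)=W\big(H-c\tr_Fk-cG\big).
\end{equation}
\end{prop}

\begin{proof}
Put $l=\log W$ and $\kappa=k(w,\cdot)$. Unmarked norms and inner products in this proof refer to $\bg$. The Gauss equation of the graph and the Jacobi equation for vertical translations read
\begin{align}
\bar R&=R_g-2\Ric(w,w)+(\dv w)^2-|A|^2,\label{gauss}\\
\bar\Delta l-|dl|^2&=|A|^2+\Ric(w,w)+w(\dv w).\label{jacobi}
\end{align}
From \eqref{jang} and \eqref{basic},
\begin{align}
w(\dv w)&=w(G)+w(K)-(\nabla_wk)(w,w)-2\la\kappa,dl\ra,\label{wH}\\
\overline{\dv}\,\kappa&=(\dv k)(w)-(\nabla_wk)(w,w)+\la k,A\ra-k(w,w)\dv w.\notag
\end{align}
As $X=dl-\kappa$, the left side of \eqref{sy} therefore equals
\[
\tfrac12R_g-J(w)+w(G)+\tfrac12|p|^2-\tfrac12|k|^2-|\kappa|^2+\tfrac12(\dv w)^2+k(w,w)\dv w .
\]
Now use $|k|^2+2|\kappa|^2=|k|_g^2-k(w,w)^2$ and $\dv w+k(w,w)=G+K$.

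On $F$ we have $w=c\nu$, $1-c^2=W^{-2}$ and $\bar\nu=\nu/W$. Moreover $A|_{TF}=c\,\Pi$, where $\Pi$ is the second fundamental form of $F$. By \eqref{basic}, $\bar\Pi=W(1-c^2)\Pi=\Pi/W$. Finally,
\[
X(\bar\nu)=cW\,p(\bar\nu,\bar\nu)=cW(G-cH+\tr_Fk),
\]
and \eqref{bdry} follows.
\end{proof}

\begin{cor}\label{maxp}
If $\eta W$ has a positive interior local maximum at a point near which $u$ and $\eta$ are smooth, then at that point
\[
\bar\Delta\eta+\eta\,w(G)\leq C\big(\eta+|d\eta|_{\bg}\big).
\]
Here $C$ depends only on $n$ and on bounds for $\Ric$, $k$ and $\nabla k$.
\end{cor}

\begin{proof}
By \eqref{jacobi} and \eqref{wH}, $\bar\Delta l-|dl|^2_{\bg}\geq w(G)-C-C|dl|_{\bg}$. At the maximum, $dl=-d\eta/\eta$ and $\bar\Delta l-|dl|_{\bg}^2\leq-\bar\Delta\eta/\eta$.
\end{proof}

\subsection{Shielding by a thin prism}
The following lemma allows an inner boundary of very negative mean curvature, provided that it lies far from the rest of the boundary.

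\begin{lma}\label{shield}
Let $(\Omega^n,\gamma)$ be a Riemannian polyhedral manifold over $P$ satisfying \eqref{angle}. Let $S$ be a possibly empty union of faces without edges, all assigned to the same facet of $P$. Let $h>0$ be smooth on $\Omega$, and set
\begin{align*}
Q_{\gamma,h}(\psi)={}&\int_\Omega\Big(2|d\psi|^2+\tfrac12\big(R_\gamma-|d\log h|^2\big)\psi^2\Big)\\
&+\int_{\p\Omega\setminus S}(H-2h)\psi^2+\int_S\big(H+\tfrac12h\big)\psi^2 .
\end{align*}
Then $Q_{\gamma,h}(\psi)\leq0$ for some non-zero $\psi\in H^1(\Omega)$.
\end{lma}

\begin{proof}
Passing to a component on which the polyhedral map $f$ has non-zero degree, we may assume that $\Omega$ is connected. Let $e$ be the outward unit normal of the facet assigned to $S$ (of any facet if $S=\emptyset$). For now, let $\ell$ be any smooth function with
\begin{equation}\label{ell}
\p_\nu\ell\geq2h\ \text{ on the faces outside }S,\qquad \p_\nu\ell=-h/2\ \text{ on }S.
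\end{equation}

\smallskip\noindent\textbf{1. The prism.}
Put $\rho=1/h$, $\lambda=\exp\ell$ and $v=\rho/\lambda$. For small $\beta>0$ define
\begin{gather*}
\Omega'=\{(x,t):x\in\Omega,\ 0\leq t\leq\lambda(x)\},\qquad \gamma_\beta=\gamma+\beta^2v^2dt^2,\\
P_\beta=\{(z,t):z\in P,\ 0\leq t\leq1-\beta\la z,e\ra\}\subset\R^{n+1}.
\end{gather*}
Rescaling $t$ identifies $\Omega'$ with $\Omega\times[0,1]$ and the convex polytope $P_\beta$ with $P\times[0,1]$. So $f\times\mathrm{id}$ is a polyhedral map $\Omega'\to P_\beta$ of non-zero degree.

We check \eqref{angle} for this map. The angles between side faces are those of $\Omega$ and of $P$. In both prisms the bottom is orthogonal to the sides. The top of $\Omega'$ has unit normal
\[
\nu'=\omega^{-1}\big((\beta v)^{-1}\p_t-\beta v\nabla\lambda\big),\qquad\omega=\sqrt{1+\beta^2v^2|\nabla\lambda|^2},
\]
so $\gamma_\beta(\nu',\nu_F)=-\beta\,\p_\nu\ell/(h\omega)$. This is at most $-2\beta/\omega$ if $F\not\subset S$, and it equals $\beta/(2\omega)$ if $F\subset S$. The corresponding quantity for $P_\beta$ is $\beta\la e,N_F\ra/\sqrt{1+\beta^2}$. It is always at least $-\beta$, and it equals $\beta/\sqrt{1+\beta^2}$ if $F\subset S$. Hence \eqref{angle} holds for small $\beta$.

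\smallskip\noindent\textbf{2. The limit $\beta\to0$.}
The metric $\gamma_\beta$ has scalar curvature $R_\gamma-2\Delta v/v$. The bottom is totally geodesic, the sides have mean curvature $H+\p_\nu\log v$, and the top has mean curvature $-\beta v^{-1}\dv(v^2\nabla\lambda/\omega)$ and area element $\omega\,dV$. Apply Theorem \ref{WXspec} with $m=n+1$ and divide by $\beta$. With $c_n=2n/(n-1)$, we get $\Phi=\Phi_\beta$ such that $\int_{\Omega'}\Phi^2\,dt\,dV=1$ and
\begin{align*}
0\geq{}&\int_{\Omega'}\Big(c_n|d_x\Phi|^2+\frac{c_n(\p_t\Phi)^2}{\beta^2v^2}+\Big(\frac{R_\gamma}2-\frac{\Delta v}v\Big)\Phi^2\Big)v\,dt\,dV\\
&+\int_{\rm sides}(H+\p_\nu\log v)\Phi^2\,v\,dt\,d\sigma\\
&-\int_{\rm top}\big(v\Delta\lambda+2\la dv,d\lambda\ra+O(\beta^2)\big)\Phi^2\,dV .
\end{align*}
The domain $\Omega'$ does not depend on $\beta$, and the coefficients of $\Phi^2$ are uniformly bounded. The trace inequality therefore gives $\|d_x\Phi\|_{L^2}+\beta^{-1}\|\p_t\Phi\|_{L^2}\leq C$. Along a subsequence, $\Phi_\beta$ converges weakly in $H^1$, and strongly in $L^2(\Omega')$ and $L^2(\p\Omega')$, to a non-zero function $\phi(x)$ independent of $t$. Integrating in $t$ and using $v\lambda=\rho$, we find
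\[
\int_\Omega\Big(c_n\rho|d\phi|^2+\big(\tfrac12R_\gamma\rho-\Delta\rho\big)\phi^2\Big)+\int_{\p\Omega}\big(\rho H+\p_\nu\rho-\rho\,\p_\nu\ell\big)\phi^2\leq0 .
\]
The terms with $\Delta\rho$ and $\p_\nu\rho$ add up to $\int_\Omega2\phi\la d\phi,d\rho\ra$. For $\psi=\sqrt\rho\,\phi$ we have
\[
2\rho|d\phi|^2+2\phi\la d\phi,d\rho\ra=2|d\psi|^2-\tfrac12|d\log h|^2\psi^2 .
\]
Since $c_n>2$, it follows that
\begin{equation}\label{withell}
\int_\Omega\Big(2|d\psi|^2+\tfrac12\big(R_\gamma-|d\log h|^2\big)\psi^2\Big)+\int_{\p\Omega}(H-\p_\nu\ell)\psi^2\leq0 .
\end{equation}

\smallskip\noindent\textbf{3. The choice of $\ell$.}
By Lemma \ref{outward} there is $\ell_0$ with $\p_\nu\ell_0\geq2h$ on every face. Let $b=2h$ on $\p\Omega\setminus S$ and $b=-h/2$ on $S$. Take smooth $\chi_j:\Omega\to[0,1]$ vanishing near $\mE$ and equal to $1$ where $r\geq1/j$. The boundary is smooth on the support of $\chi_j$, so we can alter $\ell_0$ away from $\mE$ to get a smooth $\ell_j$ with
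\[
\p_\nu\ell_j=(1-\chi_j)\p_\nu\ell_0+\chi_jb .
\]
For large $j$ this satisfies \eqref{ell}, and $\p_\nu\ell_j\to b$ boundedly and almost everywhere. The corresponding functions $\psi_j$ in \eqref{withell}, normalised in $L^2$, are bounded in $H^1$. A weak limit of a subsequence is non-zero and satisfies $Q_{\gamma,h}\leq0$.
\end{proof}

\subsection{The integral inequality}
No interior energy condition is assumed in the next lemma.

\begin{lma}\label{ineq}
Let $(M,g,k)$ be a polyhedral initial data set over $P$ satisfying \eqref{angle}, with $H>|\tr_Fk|$ on each face. Let $\delta\in(0,1)$. Then there are $T\geq1/\delta$, a profile with a solution $u$ as in Lemma \ref{pde}, a compact domain $\Omega\supset\{|u|\leq T+1\}$, and a non-zero Lipschitz function $\psi\geq0$ on $\Omega$ vanishing near $\mE$, such that
\begin{equation}\label{key}
\int_\Omega\Big(\tfrac12|d\psi|_{\bg}^2+|d\psi+\psi X|_{\bg}^2+\big(\tfrac12|p|_{\bg}^2+\mu-|J|-\delta\big)\psi^2\Big)d\bar V\leq0 .
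\end{equation}
\end{lma}

\begin{proof}
Fix $\eps>0$ with $3\eps\max|K|+\eps^2/2\leq\delta/2$. For each integer $T\geq1$ choose a profile with
\[
\Theta_T(t)=\eps(t-T+1)\quad\text{for }t\geq T,
\]
and let $u_T$ be given by Lemma \ref{pde}. Then $|\Theta_T|\leq3\eps$ on $[-T-2,T+2]$.

\smallskip\noindent\textbf{1. An inner boundary with uniform geometry.}
Constants in this step may depend on $\eps$ but not on $T$. Put $\eta_T=(|u_T|-T)^+$, which has compact support in $\mathring M$. By Lemma \ref{pde}(2), $\eta_T$ and $\dv w$ are uniformly bounded. Where $\eta_T>0$ we have $|d\eta_T|_{\bg}\leq1$, $|\bar\Delta\eta_T|\leq C$ and $w(G)=\eps(W-W^{-1})$. Corollary \ref{maxp} thus gives
\[
\eta_TW\leq C\quad\text{on }M .
\]
So the functions $\eta_T^2$ are uniformly Lipschitz, and along a subsequence $\eta_T\to\eta_\infty$ uniformly, with $\eta_\infty=0$ on $\p M$. Locally on $\{\eta_\infty>0\}$ the gradients of $\eta_T$ are uniformly bounded, and $G(\pm\eta_T)=\pm\eps(\eta_T+1)$ for one choice of sign. Interior estimates (\cite{GT} Chapters 13 and 6) show that the convergence is smooth there.

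Choose a regular value $a\in(1,2)$ of $\eta_\infty$. For large $T$ in the subsequence, write $u=u_T$ and
\[
\Omega=\{|u|\leq T+a\},\qquad S=\{|u|=T+a\}.
\]
On $S$, the gradient of $u$ is bounded away from zero and its first two derivatives are bounded, uniformly in $T$. So $S$ is a smooth closed hypersurface, possibly empty, and
\[
|\bar H|+|X(\bar\nu)|\leq C_1\quad\text{on }S,
\]
where $C_1>0$ is independent of $T$.

The boundary of $\Omega$ is $\p M\sqcup S$. As $P$ is convex, we can change the polyhedral map away from $\p M$ so that it sends $S$ to one point of a facet. We assign that facet to all components of $S$. The degree can be computed on the boundary, so it is unchanged. Thus $\Omega$ is over $P$.

\smallskip\noindent\textbf{2. The shielding function.}
Let $\vartheta$ be smooth, with $|\vartheta'|\leq1$, $\vartheta=1$ near $0$, and $\vartheta(t)=|t|$ for $|t|\geq2$. Put
\[
h=2C_1\exp\big(\eps(\vartheta(u)-T)\big).
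\]
This function is constant near $\p M$, hence smooth on $\Omega$. It satisfies $|d\log h|_{\bg}\leq\eps$, and $h\geq2C_1$ on $S$. Now fix $T\geq1/\delta$ in the subsequence so large that $2h\leq H-|\tr_Fk|$ on $\p M$. Since $G=0$ on $\p M\setminus\mE$, formula \eqref{bdry} gives
\begin{equation}\label{signs}
\bar H-X(\bar\nu)-2h\geq0\ \text{ on }\p M\setminus\mE,\qquad \bar H-X(\bar\nu)+\tfrac12h\geq0\ \text{ on }S .
\end{equation}

\smallskip\noindent\textbf{3. The edges.}
Choose cut-offs $\chi_j$ with $\chi_j=0$ for $r\leq1/(2j)$, $\chi_j=1$ for $r\geq1/j$, and $|\nabla^i\chi_j|\leq Cj^i$ for $i\leq2$. The metric $\bg_j=g+d(\chi_ju)^2$ is smooth and equals $g$ near $\mE$. So Lemma \ref{shield} applies to $(\Omega,\bg_j)$.

The functions $\chi_ju$ obey the bounds of Lemma \ref{pde}(3) uniformly in $j$. Hence $\bg_j\to\bg$ uniformly, and by \eqref{bdry} the mean curvatures of the faces converge uniformly. The scalar curvatures of $\bg_j$ and $\bg$ agree for $r\geq1/j$, and by \eqref{gauss} both are bounded by $Cr^{2\alpha-2}$. By Lemma \ref{thin}, $Q_{\bg,h}$ is continuous on $H^1(\Omega)$ and
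\[
|Q_{\bg_j,h}(\psi)-Q_{\bg,h}(\psi)|\leq o(1)\|\psi\|_{H^1}^2\quad\text{as }j\to\infty .
\]
Consequently some $\psi$ satisfies
\begin{equation}\label{almost}
Q_{\bg,h}(\psi)<\frac\delta2\int_\Omega\big(|d\psi|_{\bg}^2+\psi^2\big)d\bar V .
\end{equation}
By density we may take $\psi$ smooth and zero near $\mE$. We then replace it by $|\psi|$.

\smallskip\noindent\textbf{4. Conclusion.}
Insert \eqref{sy} into $Q_{\bg,h}(\psi)$ and integrate $\psi^2\,\overline{\dv}X$ by parts. The boundary terms are non-negative by \eqref{signs}. On $\Omega$ we have $w(G)=\Theta_T'(u)|\nabla u|^2/W\geq0$ and $|G|\leq3\eps$. By the choice of $\eps$,
\[
Q_{\bg,h}(\psi)\geq\int_\Omega\Big(|d\psi|_{\bg}^2+|d\psi+\psi X|_{\bg}^2+\big(\tfrac12|p|_{\bg}^2+\mu-|J|-\tfrac\delta2\big)\psi^2\Big)d\bar V .
\]
Together with \eqref{almost}, this proves \eqref{key}.
\end{proof}

\section{Dihedral Rigidity}\label{rigidity}

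\subsection{Weakly untrapped faces}
We first construct the time function of the embedding.

\begin{lma}\label{hess}
Under the hypotheses of Theorem \ref{main}, there is a smooth function $u$ on $M$ with
\begin{equation}\label{hesseq}
\nabla^2u=\sqrt{1+|\nabla u|^2}\,k\ \text{ on }M,\qquad u=0\ \text{ on }\p M .
\end{equation}
\end{lma}

\begin{proof}
Let $B\subset\mathring M$ be the closed ball given by Lemma \ref{edge}.

\smallskip\noindent\textbf{1. Strict inequalities outside $B$.}
The function $\varphi_0$ of Lemma \ref{outward} has no critical points near $\p M$. After a perturbation in the interior it has finitely many critical points. Since $\mathring M$ is connected, a compactly supported diffeomorphism moves them into $\mathring B$. For large $\Lambda$, the function $\varphi=-e^{-\Lambda\varphi_0}$ then satisfies
\[
\p_\nu\varphi>0\ \text{ on each face},\qquad-\Delta\varphi>|k||\nabla\varphi|\ \text{ on }M\setminus\mathring B .
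\]
For small $s>0$ let $g_s=e^{2s\varphi}g$ and $k_s=e^{s\varphi}k$. The angles do not change, and
\begin{align*}
\mu_s&=e^{-2s\varphi}\big(\mu-(n-1)s\Delta\varphi+O(s^2)\big),\\
J_s&=e^{-s\varphi}\big(J+(n-1)s\,k(\nabla\varphi,\cdot)\big),\\
H_s-|\tr_Fk_s|&=e^{-s\varphi}\big(H-|\tr_Fk|+(n-1)s\,\p_\nu\varphi\big)>0 .
\end{align*}
Hence $\mu_s-|J_s|_{g_s}$ is at least $2as$ outside $B$ and at least $-Cs$ on $B$, for some $a>0$. From now on, constants are independent of $s$.

Apply Lemma \ref{ineq} to $(g_s,k_s)$ with $\delta=as$, and mark the resulting objects by the index $s$. By Lemma \ref{edge},
\begin{equation}\label{onB}
|u_s|+W_s\leq C\quad\text{on }B .
\end{equation}
In particular $B\subset\{|u_s|\leq T_s/2\}$ for small $s$. With norms and measure taken from $\bg_s=g_s+du_s^2$, inequality \eqref{key} gives
\[
\int_{\Omega_s}\Big(\tfrac12|d\psi_s|^2+|d\psi_s+\psi_sX_s|^2+\tfrac12|p_s|^2\psi_s^2+as\psi_s^2\Big)\leq Cs\int_B\psi_s^2 .
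\]
As $\psi_s\neq0$, the last integral is positive, and we normalise it to be $1$. Multiply $\psi_s$ by $\min\{1,(2-2|u_s|/T_s)^+\}$ and extend it by zero. The differential of this factor has $\bg_s$-norm at most $2/T_s\leq2as$. We obtain Lipschitz functions $\psi_s\geq0$ on $M$, vanishing near $\mE$, with
\begin{equation}\label{small}
\begin{gathered}
\int_B\psi_s^2\,d\bar V_s=1,\qquad\int_M\psi_s^2\,d\bar V_s\leq C,\\
\int_M\big(|d\psi_s|_{\bg_s}^2+\psi_s^2|X_s|_{\bg_s}^2+\psi_s^2|p_s|_{\bg_s}^2\big)\,d\bar V_s\leq Cs .
\end{gathered}
\end{equation}

\smallskip\noindent\textbf{2. Convergence of the gradients.}
The metrics $\bg_s$ may degenerate, and we compensate with powers of $W_s$. Define
\[
\phi_{m,s}=\psi_sW_s^{-m}\quad(m=2,3),\qquad \xi_s=\phi_{3,s}\,du_s .
\]
Let $\nabla^s$ be the connection of $g_s$ and $\kappa_s=k_s(w_s,\cdot)$. By \eqref{basic},
\begin{align*}
d\phi_{m,s}+m\phi_{m,s}\kappa_s&=W_s^{-m}(d\psi_s-m\psi_sX_s),\\
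\nabla^s\xi_s+3\kappa_s\otimes\xi_s-\phi_{2,s}k_s&=W_s^{-3}(d\psi_s-3\psi_sX_s)\otimes du_s+W_s^{-2}\psi_sp_s .
\end{align*}
The $g_s$-norm of each right side is at most $|d\psi_s|_{\bg_s}+3\psi_s|X_s|_{\bg_s}+\psi_s|p_s|_{\bg_s}$. By \eqref{small}, these right sides tend to zero in $L^2(M,g)$. Also $\phi_{m,s}\leq\psi_s$, $|\xi_s|_{g_s}\leq\psi_s$ and $|w_s|_{g_s}<1$. So $\phi_{m,s}$ and $\xi_s$ are bounded in $H^1(M,g)$.

Along a sequence $s\to0$ they converge to limits $\phi_m$ and $\xi$, weakly in $H^1$, strongly in $L^2$ and almost everywhere. We may assume that $w_s$ converges weakly-$*$ to a field $w$ with $|w|\leq1$. Then
\begin{equation}\label{limit}
d\phi_m=-m\phi_m\,k(w,\cdot),\qquad\nabla\xi=-3k(w,\cdot)\otimes\xi+\phi_2k .
\end{equation}
By \eqref{onB} and \eqref{small}, $\phi_m\geq0$ does not vanish identically. By \eqref{limit}, the gradient of $\log(\phi_m+\eps)$ is bounded independently of $\eps>0$. Since $M$ is connected, $\phi_m$ is Lipschitz and bounded below by a positive constant.

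Put $Z=\xi/\phi_3$. Almost everywhere we have $du_s\to Z$ and $W_s\to\phi_2/\phi_3$. Hence $\sqrt{1+|Z|^2}=\phi_2/\phi_3$ is bounded, and
\[
w_s\to w=Z^\sharp/\sqrt{1+|Z|^2}\quad\text{almost everywhere},\qquad\sup|w|<1 .
\]
Equations \eqref{limit} now give
\begin{equation}\label{Z}
\nabla Z=\sqrt{1+|Z|^2}\,k .
\end{equation}
By induction, all derivatives of $Z$ are bounded on $\mathring M$.

\smallskip\noindent\textbf{3. Exactness and boundary values.}
It remains to exclude jumps of the limit of $u_s$, inside $M$ or at $\p M$. We use a pairing argument in the spirit of \cite{An}. Fix $L>\sup|Z|\cdot\operatorname{diam}M$, where the diameter is intrinsic, and set
\[
v_s=\max\{-L,\min\{u_s,L\}\}\in W^{1,1}_0(\mathring M),\qquad Y_s=e^{ns\varphi}w_s .
\]
By Lemma \ref{pde}(2), $\dv_gY_s=e^{ns\varphi}\dv_{g_s}w_s$ is uniformly bounded. Since $Y_s\to w$ boundedly and almost everywhere, $\dv Y_s\to\dv w$ weakly-$*$ in $L^\infty$. We have $dv_s(w_s)\geq|dv_s|_{g_s}-1$ and
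\[
\int_Mdv_s(Y_s)\,dV=-\int_Mv_s\dv Y_s\,dV\leq CL .
\]
So $v_s$ is bounded in $W^{1,1}$. After passing to a subsequence, $v_s$ converges to a function $u$ in $L^1$ and almost everywhere. Therefore
\begin{equation}\label{pair}
\int_Mdv_s(Y_s-w)\,dV=-\int_Mv_s\dv(Y_s-w)\,dV\longrightarrow0 .
\end{equation}

Choose $b>0$ with $|w|\leq1-3b$, and choose $\Lambda>\sup|Z|$ with $\Lambda/\sqrt{1+\Lambda^2}\geq1-b$. Let $E_s=\{|du_s|_{g_s}>\Lambda\}$. The measure of $E_s$ tends to zero. Outside $E_s$, the integrand on the left of \eqref{pair} is bounded and tends to zero almost everywhere. On $E_s$ it is at least $b|dv_s|$ for small $s$. Hence $\int_{E_s}|dv_s|\to0$, and so
\[
dv_s-\mathbf 1_{\{|u_s|<L\}}Z\longrightarrow0\quad\text{in }L^1(M).
\]
It follows that $v_s\to u$ weakly in $W^{1,1}_0$ and $|du|\leq|Z|$. Thus $u$ is Lipschitz, vanishes on $\p M$, and satisfies $|u|<L$. The indicator functions then tend to $1$ almost everywhere, so $du=Z$, and \eqref{Z} becomes \eqref{hesseq}. All derivatives of $u$ are bounded on the Lipschitz domain $\mathring M$, so $u$ extends smoothly to $M^\dagger$.
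\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For the function $u$ of Lemma \ref{hess} we have $p=0$, hence $X=0$ and $G(u)=0$. By Proposition \ref{SY}, the smooth metric $\bg=g+du^2$ satisfies
\[
\bar R=2(\mu-J(w))\geq0,\qquad\bar H=H/W\geq0 .
\]
Along an edge, $u$ vanishes on two transverse faces, so $du=0$ there. Thus $\bg$ and $g$ have the same dihedral angles. By Theorem \ref{WXrigid}, $(M,\bg)$ is a convex Euclidean polytope $P'$ whose dihedral angles are the corresponding angles of $P$.

Regard $u$ as a function on $P'$. Then $|Du|=|du|_{\bg}<1$, and the graph $\{t=u\}\subset\R^{n,1}$ has induced metric $\bg-du^2=g$. Let $\vec n$ be its future unit normal and $k'=\la D\vec n,\cdot\ra$ its second fundamental form. Since $t$ is affine on $\R^{n,1}$, we have $\nabla^2u=dt(\vec n)\,k'=Wk'$. By \eqref{hesseq}, $k'=k$.

Conversely, such a graph has $\mu=0$ and $J=0$ by the Gauss and Codazzi equations. Its faces lie in affine subspaces of $\R^{n,1}$, so $H=\tr_Fk=0$. Its dihedral angles are those of $P'$, because $Du=0$ on the edges.
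\end{proof}

\subsection{The boundary dominant energy condition}

\begin{proof}[Proof of Corollary \ref{bdec}]
Theorem \ref{main} applies, so we need only decide which of its graphs satisfy $H\geq|\pi(\cdot,\nu)|$. Since $H=\tr_Fk=0$, this condition says that $k(Y,\nu)=0$ for all $Y$ tangent to a face. By \eqref{hesseq} and $u|_F=0$,
\[
Y(\p_\nu u)=\nabla^2u(Y,\nu)=Wk(Y,\nu).
\]
So the condition holds exactly when $\p_\nu u$ is constant on each facet of $P'$. Each facet contains an edge, where $du=0$, so the constant must be zero.
\end{proof}

When $M$ is a cube, $P'$ is a rectangular box. For smooth data this gives Theorem \ref{tsang} and its analogue in all dimensions.

\subsection{Sharpness of the boundary condition}\label{sharp}
Let $0<c<1$, and choose a polytope with $B_c(0)\subset P\subset B_1(0)$. Equip it with the hyperbolic metric $g=4(1-|x|^2)^{-2}g_{Euc}$ and with $k=g$. Then $\mu=|J|=0$, and the dihedral angles are the Euclidean ones. A facet whose hyperplane has Euclidean distance $d\geq c$ from the origin has $H=(n-1)d$ and $\tr_Fk=n-1$. So $H\geq c|\tr_Fk|$ holds, while the conclusion of Theorem \ref{main} fails because $H>0$.

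The data $(P,g_{Euc},\pm g_{Euc})$ satisfy $\mu>|J|$ and $H\pm\tr_Fk>0$. So neither of the two inequalities contained in $H\geq|\tr_Fk|$ can be dropped.

\appendix
\section{Existence of solutions to the capillary Jang equation}\label{app}

\subsection{Interior gradient estimate}
We use the method of Korevaar \cite{Ko}, which Eichmair \cite{Ei} applied to the Jang equation. Balls below have radius at most a small constant fixed by $g$.

\begin{lma}\label{grad}
Let $\Theta$ be a profile. Suppose that $G(u)=\Theta(u)$, $|\Theta(u)|\leq K_0$ and $|u|\leq m$ on a closed ball $B_\tau(x_0)\subset\mathring M$, where $m\geq\tau$. Then $W(x_0)$ is bounded in terms of $m/\tau$, $K_0$ and $(g,k)$. The bound is otherwise independent of $\Theta$, and it is uniform over compact smooth families of data.
\end{lma}

\begin{proof}
For $\Lambda\geq1$ put
\[
\phi=\frac{u-u(x_0)}{4m}+\frac12-\frac{d(\cdot,x_0)^2}{\tau^2},\qquad\eta=e^{\Lambda\phi}-1 .
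\]
Then $\phi\leq1$, $\phi(x_0)=1/2$, and $\phi\leq0$ on the boundary of the ball. So $\eta W$ has a positive interior maximum. As $\dv w$ is bounded, \eqref{basic} gives $\bar\Delta\phi\geq-C\tau^{-2}$. Since $w(G)\geq0$, Corollary \ref{maxp} yields at the maximum
\[
\Lambda^2|d\phi|_{\bg}^2-C\Lambda\tau^{-2}\leq C(1+\Lambda|d\phi|_{\bg}).
\]
If $\Lambda$ is a large multiple of $(m/\tau)^2$, this forces $|d\phi|_{\bg}\leq1/(16m)$. On the other hand, if $\nabla u\neq0$, evaluating $d\phi$ on the $\bg$-unit vector $\nabla u/(W|\nabla u|)$ gives
\[
|d\phi|_{\bg}\geq\frac{|w|}{4m}-\frac2{\tau W}.
\]
So at the maximum either $|w|\leq1/2$ or $W\leq32m/\tau$. In both cases we obtain $(e^{\Lambda/2}-1)W(x_0)\leq32e^\Lambda m/\tau$.
\end{proof}

\subsection{Barriers}
As in \cite{JS}, our barriers become vertical at their inner boundary. This makes the resulting bounds independent of the profile.

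\begin{lma}\label{barrier}
Let $y\geq0$ be smooth on a relatively open subset of $M$, and let $y_0>0$. Suppose that $D=\{y\leq y_0\}$ is compact, that $dy\neq0$ on $D$, and that $N=\nabla y/|\nabla y|$ satisfies
\begin{equation}\label{untrapped}
\dv N+|K-k(N,N)|<0\quad\text{on }D .
\end{equation}
Then there is $\Lambda$ with the following property. If $u\in C^0(M)\cap C^2(\mathring M)$ and $u\,G(u)\geq0$ in $\mathring M$, then
\[
|u|\leq\max_{\p M}|u|+\Lambda\big(\sqrt{y_0}-\sqrt{y_0-y}\big)\quad\text{on }D .
\]
The same $\Lambda$ works for all data sufficiently $C^1$-close to $(g,k)$.
\end{lma}

\begin{proof}
Let $b=\Lambda(\sqrt{y_0}-\sqrt{y_0-y})$. As a function of $y$ it satisfies $b'\geq\Lambda/(2\sqrt{y_0})$ and $b''=2(b')^3/\Lambda^2$. With $z=b'|\nabla y|$, the field $w$ of $b$ is $z(1+z^2)^{-1/2}N$, and
\[
\dv w=\frac{z\dv N}{\sqrt{1+z^2}}+\frac{b''|\nabla y|^2+b'N(|\nabla y|)}{(1+z^2)^{3/2}} .
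\]
Hence $G(\pm b)\to\pm\dv N-K+k(N,N)$ uniformly on $\{y<y_0\}$ as $\Lambda\to\infty$. For large $\Lambda$ we get $G(b)<0<G(-b)$, also for nearby data.

Suppose that the maximum of $u-b$ on $D$ exceeds $\max_{\p M}|u|$. It is not attained on $\p M$. It is not attained on $\{y=y_0\}$ either, since $b$ has infinite slope there. At an interior maximum we have $u>0$ and $G(u)\leq G(b)<0$, a contradiction. The lower bound follows in the same way using $-b$.
\end{proof}

Near an edge there is a barrier whatever the mean curvature of the faces.

\begin{lma}\label{edge}
Let $(M,g,k)$ be a polyhedral initial data set with $\mE\neq\emptyset$. There is a closed ball $B\subset\mathring M$ with the following property. For any smooth family $(g_s,k_s)$ starting at $(g,k)$, there is $C$ such that, for all small $s$ and all profiles, every solution as in Lemma \ref{pde} for $(g_s,k_s)$ satisfies $|u|+W\leq C$ on $B$.
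\end{lma}

\begin{proof}
Let $q$ lie on an edge shared by $F_1$ and $F_2$, and put
\[
y=y_1+y_2-\Lambda_0(y_1-y_2)^2+d(\cdot,q)^2 .
\]
At $q$ we have $dy=dy_1+dy_2\neq0$, and by transversality $d(y_1-y_2)$ does not vanish on $\ker dy$. The trace of $\nabla^2y$ over $\ker dy$ equals $|\nabla y|\dv N$, and at $q$ it tends to $-\infty$ as $\Lambda_0\to\infty$. Fix $\Lambda_0$ such that the inequality in \eqref{untrapped} holds at $q$. On a small neighbourhood of $q$ in $M$ we have $y\geq d(\cdot,q)^2$, so Lemma \ref{barrier} applies there for small $y_0$. It bounds $|u|$ on $\{y\leq y_0\}$, uniformly in $s$ and in the profile. Choose $B\subset\{y<y_0\}\cap\mathring M$ and apply Lemma \ref{grad}.
\end{proof}

\subsection{Existence and regularity}

\begin{proof}[Proof of Lemma \ref{pde}]
\textbf{1. A penalised problem.}
Double a smooth compact neighbourhood of $M$ in $M^\dagger$ to obtain a closed manifold $\hat M\supset M$, and extend $(g,k)$ to it. For a smooth function $\zeta\geq0$, consider
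\begin{equation}\label{penal}
G(u)=\Theta(u)+\zeta u\quad\text{on }\hat M .
\end{equation}
The maximum principle gives $|u|\leq m_0:=\Theta^{-1}(\max_{\hat M}|K|)$. At a maximum of $W$, Corollary \ref{maxp} with $\eta=1$ gives $\Theta'(u)|\nabla u|^2/W\leq C+m_0|\nabla\zeta|$, which bounds $W$. Higher estimates follow from \cite{GT} Chapters 13 and 6. All these bounds are uniform when $k$ is replaced by $tk$ with $t\in[0,1]$. The linearisation is invertible because $\Theta'>0$, and $u=0$ is a solution for $t=0$. So \eqref{penal} has a smooth solution by the method of continuity.

Let $U_j$ be the $1/j$-neighbourhood of $\p M$ in $\hat M$. Choose a smooth $b_j\geq1/j$ with $b_j=1/j$ on $\p M$ and $b_j\geq m_0$ outside $U_j$. Choose $\zeta_j\geq0$, supported within distance $2/j$ of $\p M$, with $\zeta_j>j|G(\pm b_j)|$ on $U_j$. Let $u_j$ solve \eqref{penal} with $\zeta=\zeta_j$. A positive maximum of $u_j-b_j$ would lie in $U_j$ and give $\zeta_j/j\leq G(u_j)\leq G(b_j)$, which is false. The same argument applies to $-u_j-b_j$. Hence $|u_j|\leq1/j$ on $\p M$.

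\smallskip\noindent\textbf{2. A Lipschitz solution.}
By Lemma \ref{grad}, a subsequence of $u_j$ converges smoothly on compact subsets of $\mathring M$ to a solution of $G(u)=\Theta(u)$. For $y=y_i$, the left side of \eqref{untrapped} equals $-H+|\tr_{F_i}k|<0$ on $F_i$. So Lemma \ref{barrier} applies to $u_j$ near each face, and in the limit
\[
|u|\leq C\operatorname{dist}(\cdot,\p M).
\]
Lemma \ref{grad}, used on balls of radius comparable to $\operatorname{dist}(\cdot,\p M)$, now bounds $\nabla u$ on $\mathring M$. Thus $u$ is Lipschitz and (1) holds. The maximum principle gives (2).

Since $\nabla u$ is bounded, the equation $\dv w=\Theta(u)+K-k(w,w)$ is uniformly elliptic with bounded right side. The boundary $C^{1,\beta}$ estimate \cite{Lb} and Schauder theory show that $u$ is smooth on $M\setminus\mE$.

\smallskip\noindent\textbf{3. Decay at the edges.}
The operator $\mathcal L=\bg^{ij}\nabla_i\nabla_j$ is uniformly elliptic, and $|\mathcal Lu|\leq C$. Consider an edge shared by $F_1$ and $F_2$. By transversality and uniform ellipticity, there is $\theta\in(0,1)$ such that
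\[
|\la dy_1,dy_2\ra_{\bg}|\leq\theta\,|dy_1|_{\bg}|dy_2|_{\bg}
\]
near this edge. Fix $\sigma\in(\frac12,\frac1{1+\theta})$ and let $v=(y_1y_2)^\sigma$. Then
\[
\frac{\mathcal Lv}{\sigma v}=(\sigma-1)\sum_{i=1}^2\frac{|dy_i|_{\bg}^2}{y_i^2}+2\sigma\frac{\la dy_1,dy_2\ra_{\bg}}{y_1y_2}+\sum_{i=1}^2\frac{\mathcal Ly_i}{y_i}.
\]
Since $\sigma-1+\sigma\theta<0$, the right side is at most $-c(y_1^{-2}+y_2^{-2})$ close to the edge. As $\sigma<1$, we get $\mathcal Lv\leq-1$ within some distance $\tau_1$ of the edge. For each point $q$ of the edge, the maximum principle on $M\cap B_{\tau_1}(q)$ gives
\[
|u|\leq Cv+m_0\tau_1^{-2}d(\cdot,q)^2\leq C'd(\cdot,q)^{2\sigma},
\]
with constants independent of $q$. There are finitely many edges, so $|u|\leq Cr^{1+\alpha}$ on $M$ for some $\alpha\in(0,1)$.

Nearby points on different faces are joined by a path in $\p M$ of length comparable to their distance, and such a path meets $\mE$. So for a small fixed $c>0$, the ball of radius $c\,r(x)$ about $x\in M\setminus\mE$ meets at most one face. Rescale the metric on this ball by $r(x)^{-2}$, and let $\tilde u=u/r(x)$. The functions $\tilde u$ are uniformly bounded and uniformly Lipschitz, hence uniformly $C^{1,\beta}$ on a smaller ball. The rescaled equation for $\mathcal L\tilde u$ thus has uniformly H\"older coefficients and a right side of H\"older norm $O(r(x))$. The Schauder estimate bounds the first two derivatives of $\tilde u$ at $x$ by $C(\sup|\tilde u|+r(x))\leq Cr(x)^\alpha$. Scaling back gives (3).
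\end{proof}

\end{document}
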